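\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entropy and quasimorphisms for surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact oriented surface other than the sphere, the disc and the annulus. We show that the group of all homeomorphisms of $S$ carries an infinite dimensional space of $C^0$-continuous homogeneous quasimorphisms which are Lipschitz with respect to the topological entropy, and which stay independent on $\Ham(S)$. On the three remaining surfaces this is false, but it holds for the group of area-preserving homeomorphisms. This removes the smoothness hypothesis from a theorem of Brandenbursky and Marcinkowski, and removes preservation of area whenever that is possible.

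The main step is that the translation length of an arbitrary homeomorphism on a fine curve graph is at most a universal multiple of its entropy. For the torus we determine all quasimorphisms which are Lipschitz with respect to the entropy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space. A set is $(n,\delta)$-separated if for any two of its points $x,y$ there is $0\le j<n$ such that $f^j(x)$ and $f^j(y)$ are at distance at least $\delta$. If $s(n,\delta)$ is the largest size of such a set, then the topological entropy of $f$ is
$$h(f)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\log s(n,\delta)}{n}.$$
Logarithms are to base two.

Let $S$ be a compact connected oriented surface with an area form. We write $\Homeo(S)$ for the group of homeomorphisms equal to the identity near $\partial S$, and $\Homeo(S,\area)$ for the subgroup preserving the area measure. Both contain the group $\Ham(S)$ of Hamiltonian diffeomorphisms.

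A real function $\Psi$ on a group $G$ is a quasimorphism if its defect $D_\Psi=\sup_{f,g}|\Psi(fg)-\Psi(f)-\Psi(g)|$ is finite. It is homogeneous if it restricts to a homomorphism on every cyclic subgroup. Homogeneous quasimorphisms form a vector space $Q(G)$. They are conjugation invariant and additive on commuting elements, see \cite{Cal}.

Brandenbursky and Marcinkowski \cite[Theorem 1]{BM} proved that for $G$ equal to $\Diff(S,\area)$, $\Diff_0(S,\area)$ or $\Ham(S)$, an infinite dimensional subspace of $Q(G)$ consists of quasimorphisms satisfying $|\Psi|\le C_\Psi h$. Their construction integrates over an invariant area, and their estimate rests on Yomdin's theorem \cite{Yom} for $C^\infty$ maps. The later developments \cite{BK,BS,Br} stay in this setting. In positive genus these quasimorphisms extend continuously to area-preserving homeomorphisms. Entropy is not $C^0$-continuous, however, so the estimate does not pass to the limit, a difficulty pointed out in \cite{BKMS}. We show that neither smoothness nor area is needed, apart from three unavoidable exceptions.

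\begin{mainthm}\label{T:main}
Let $S$ be a compact oriented surface. Put $G=\Homeo(S,\area)$ if $S$ is the sphere, the disc or the annulus, and $G=\Homeo(S)$ in all other cases. There is an infinite dimensional subspace $V\subset Q(G)$ such that the restriction $V\to Q(\Ham(S))$ is injective, and every $\Psi\in V$ is $C^0$-continuous and satisfies
$$|\Psi(f)|\le C_\Psi\, h(f)\qquad\text{for all } f\in G.$$
\end{mainthm}

Restricting to diffeomorphisms gives back \cite[Theorem 1]{BM}, now with $C^0$-continuity in genus zero as well. For the sphere, the disc and the annulus, every element of $Q(\Homeo(S))$ vanishes on the identity component (Lemma \ref{L:annulus}). So the list of exceptions is exact.

The entropy norm of \cite{BM} is the word norm with respect to the maps of zero entropy. Its unboundedness survives in the following strong form.

\begin{corollary*}
For $S$ and $G$ as above there are $f\in\Ham(S)$ and $c>0$ such that, for every $n$, the map $f^n$ is not a $C^0$-limit of products of fewer than $cn$ zero entropy elements of $G$.
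\end{corollary*}

Our quasimorphisms come from the construction of Bestvina and Fujiwara \cite{BF}, applied to a graph $\CC$ of curves on a closed oriented surface $\Sigma$. Curves are topologically embedded circles, not isotopy classes. The vertices of $\CC$ are the \emph{essential} curves, in the following sense.
\begin{itemize}
\item[(a)] $\Sigma$ has positive genus and $G_\Sigma=\Homeo(\Sigma)$. A curve is essential if it is nonseparating. Two curves are adjacent if they have at most two common points.
\item[(b)] $\Sigma$ is the sphere of area one and $G_\Sigma=\Homeo(\Sigma,\area)$. A curve is essential if both complementary discs have area greater than $\eps=1/12$. Two curves are adjacent if they are disjoint.
\end{itemize}
Let $d$ be the path metric of $\CC$, and let $\tau(f)=\lim_k d(o,f^ko)/k$, for any vertex $o$, be the translation length of $f\in G_\Sigma$.

\begin{mainthm}\label{T:tau}
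There is a constant $C$, independent of $\Sigma$, such that $\tau(f)\le C\,h(f)$ for every $f\in G_\Sigma$.
\end{mainthm}

In case (a), $\CC$ is a variant of the fine curve graph of Bowden, Hensel and Webb \cite{BHW}. It maps to that graph in a Lipschitz way, so Theorem \ref{T:tau} holds there too. In case (b) it is a variant of the balanced curve graphs of Jia and Webb \cite{JW}. These two papers construct infinitely many continuous quasimorphisms from such graphs. What is new in Theorem \ref{T:main} is the entropy bound.

On the torus the result can be completed to a classification. Let $T(x,y)=(x+\varphi(y),y)$ be a Dehn twist of $\mathbf T^2$, where $\varphi\colon[0,1]\to[0,1]$ is continuous, equal to $0$ near $0$ and equal to $1$ near $1$.

\begin{mainthm}\label{T:torus}
A homogeneous quasimorphism $\Psi$ on the group $\Homeo^+(\mathbf T^2)$ of orientation-preserving homeomorphisms is Lipschitz with respect to the entropy if and only if $\Psi(T)=0$. In this case $|\Psi|\le C'D_\Psi\, h$ with an absolute constant $C'$. On $\Homeo(\mathbf T^2)$ this inequality holds for every homogeneous quasimorphism.
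\end{mainthm}

\begin{remark*}
The following results are closest to Theorem \ref{T:tau}. In positive genus, for $f$ isotopic to the identity, $\tau(f)>0$ is known to imply $h(f)>0$, see \cite{BHMMW,LM,GM}. Fanoni, Hensel and Le Roux \cite{FHL} approximate translation lengths by those of mapping classes, for maps with dense periodic points and for $\Homeo_0(\mathbf T^2)$. This gives another route to a linear bound in those cases. Bavard, Calegari and Walker \cite{BCW} prove the analogous inequality on the ray graph for $C^\infty$ maps, and conjecture that smoothness can be removed there.

Our proof uses neither periodic points nor growth of lengths. Its last step follows Kato's proof that continuum-wise expansive maps have positive entropy \cite{Kato}, with a chain metric in the spirit of Fathi \cite{Fat}. The role of expansiveness is played by two Busemann functions on $\CC$.
\end{remark*}

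\section{Fine curve graphs}\label{S:graph}

We treat cases (a) and (b) together. Hyperbolicity of such graphs is due to \cite{BHW,Ras,JW}. We need a more precise statement, which we prove by a version of the bicorn argument of Przytycki and Sisto \cite{PS}. Homology has coefficients in $\mathbf Z/2$.

\subsection{Curves and nets}

Fix a smooth triangulation of $\Sigma$, and call piecewise linear objects \emph{polygonal}. We use two standard consequences of the Schoenflies theorem. First, every neighbourhood of an essential curve contains, on either side, essential polygonal curves disjoint from it. We call them its \emph{parallel copies}. Second, an embedded finite graph can be made polygonal by a homeomorphism arbitrarily close to the identity.

For a compact set $K\subset\Sigma$, let $Z(K)$ be the set of essential curves disjoint from $K$.

A \emph{net} is a finite union of points and polygonal arcs. Its \emph{faces} are the components of its complement. Whenever finitely many nets are under discussion, we regard them as subcomplexes of one finite graph. \emph{Adding an edge} to a net means adding a polygonal arc or loop which meets it at most in the endpoints.

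In case (a) the \emph{rank} of a net $K$ is the rank of $H_1(K)\to H_1(\Sigma)$, and $K$ is \emph{small} if its rank is zero. In case (b), $K$ is \emph{small} if it has a face of area at least $1-\eps$. Other nets are \emph{large}. Subnets of small nets are small, and essential polygonal curves are large. A small net stays small when a disjoint arc is added. A net is \emph{almost small} if it is obtained from a small net by adding at most one edge.

Let $K_1,\dots,K_n$ be connected nets with base points. A loop in their union is a concatenation of paths, each lying in one $K_i$. Inserting detours through the base points shows the following.
\begin{itemize}
\item[$(*)$] The quotient of $H_1(\bigcup K_i)$ by the images of all $H_1(K_i\cup K_j)$ has dimension at most one if $n=3$. It is zero if the $K_i$ have a common point.
\end{itemize}

\begin{lemma}\label{L:nets}
\begin{enumerate}
\item If $K$ is a connected large net, then $Z(K)$ has diameter at most $2$.
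\item If $K$ is almost small, then $Z(K)\ne\emptyset$.
\item Let $A,B,E$ be connected nets whose pairwise unions are small. Let $Y$ be obtained from $A\cup B\cup E$ by adding at most two edges. If $K,K'\subset Y$ are connected large nets, then $d(\gamma,\gamma')\le4$ for all $\gamma\in Z(K)$ and $\gamma'\in Z(K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case (a).} A large net contains an essential curve, which gives (1). By duality, the image of $H_1(\Sigma\setminus K)$ in $H_1(\Sigma)$ is the annihilator of the image of $H_1(K)$. So a net of rank at most one is disjoint from an essential curve, which gives (2).

In (3), the net $A\cup B\cup E$ has rank at most one by $(*)$. Take an essential curve in its complement, transverse to the added edges. Surgery along an added edge removes two consecutive crossings and keeps the homology class. After all such surgeries, some component $\zeta$ is essential and meets $Y$ in at most two points. If $\kappa\subset K$ and $\kappa'\subset K'$ are essential curves, then $\gamma,\kappa,\zeta,\kappa',\gamma'$ is a path in $\CC$.

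\textbf{Case (b).} In (1) the faces of $K$ are discs of area less than $1-\eps$. Curves in different faces are disjoint. Two essential curves in one face are enclosed by a third curve in that face, and this curve is essential.

A connected open set of area greater than $\eps$ contains a closed disc of area slightly greater than $\eps$, and hence an essential curve. An almost small net has a face of area at least $(1-\eps)/2$, so (2) follows.

In (3), let $X$ be the intersection of the big faces of the three pairwise unions. Its area is at least $1-3\eps$. Two points off $Y$ lie in the same face of $Y$ if and only if no cycle of $Y$ separates them modulo two. Cycles in the pairwise unions do not separate points of $X$, and by $(*)$ they span a subspace of codimension at most three in $H_1(Y)$. So $X$ meets at most eight faces of $Y$. One of them has area at least $(1-3\eps)/8>\eps$. Hence there is a curve in $Z(Y)\subset Z(K)\cap Z(K')$, and we conclude by (1).
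\end{proof}

\begin{lemma}\label{L:chord}
Let $K$ be a connected net, not a point, which is small in case (a) and almost small in case (b). Let $b$ be an essential polygonal curve which is transverse to $K$ and meets $K$. Then one can add to $K$ an edge $e$, disjoint from $b$ and with endpoints on $K$, such that
\begin{enumerate}
\item $Z(K\cup e)\neq\emptyset$;
\item $K'\cup e$ is large for every connected subnet $K'\subset K$ containing the endpoints of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case (a).} The net $K$ cuts a close parallel copy of $b$ into arcs. Close each arc by a path in $K$. Since $K$ is small, the resulting homology classes do not depend on the paths, and their sum is $[b]\ne0$. Let $e$ be an arc whose class is nonzero. Then (2) is clear, and (1) follows from Lemma \ref{L:nets}(2).

\textbf{Case (b).} Let $F$ be a face of area $m\ge(1-\eps)/2$. It is a disc, which the arcs of $b\cap F$ cut into regions arranged as a tree. Taking a centroid of this tree, we find a region $R$ such that every component of $F\setminus R$ has area at most $m/2$.

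Sweep $R$ by arcs with endpoints on $\partial F$, letting an endpoint jump over each arc of $b$ that it reaches. The area of the part of $F$ on one side of the arc goes from $0$ to $m$. It varies continuously, except for jumps which can be made less than $3m/5$. So some polygonal arc $e$ in $R$ cuts $F$ into two parts, each of area at least $m/5>\eps$. This gives (1). The net $K'\cup e$ contains a curve through $e$. This curve separates the two parts, so it is essential.
\end{proof}

\subsection{Hyperbolicity}

Let $\alpha,\beta$ be vertices of $\CC$. A connected large net $K$ is \emph{$(\alpha,\beta)$-admissible} if $K=A\cup B$, where $A$ and $B$ are connected or empty nets with $A\cap\alpha=\emptyset$ and $B\cap\beta=\emptyset$. Let $\LL(\alpha,\beta)$ be the union of the sets $Z(K)$ over all such $K$. Taking parallel copies for $K$, we see that it contains $\alpha$ and $\beta$.

\begin{proposition}\label{P:hyp}
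There is a universal $\delta_0$ such that $\CC$ is connected and $\delta_0$-hyperbolic, and $\LL(\alpha,\beta)$ lies within $\delta_0$ of every geodesic from $\alpha$ to $\beta$.
\end{proposition}

\begin{proof}
We use Bowditch's criterion \cite[Proposition 3.1]{Bow}. Suppose that to each pair of vertices $x,y$ of a connected graph is assigned a connected subgraph $L(x,y)$ containing them. Suppose that $L(x,y)$ lies within $r$ of $L(x,z)\cup L(z,y)$ for all $z$, and has diameter at most $r$ when $d(x,y)\le1$. Then the graph is hyperbolic and $L(x,y)$ is Hausdorff close to the geodesics from $x$ to $y$, with constants depending only on $r$.

We verify this for the $2$-neighbourhoods of the sets $\LL(\alpha,\beta)$. Let $K=A\cup B$ be $(\alpha,\beta)$-admissible and let $\gamma\in Z(K)$.

\textbf{Step 1.} \emph{Let $\eta$ be an essential polygonal curve. There are a connected large net $K'=X\cup\eta'$ and $\gamma'\in Z(K')$ with $d(\gamma,\gamma')\le4$. Here $X$ is a connected or empty subnet of $A$ or of $B$, and $\eta'$ is a connected or empty subnet of $\eta$.}

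If $A$ or $B$ is large, we take it for $K'$. Otherwise they intersect. Build $B$ from a point of $A\cap B$, one edge at a time and keeping it connected, and stop as soon as the union with $A$ is large. Thus we may assume that $B$ is obtained by adding an edge to a connected net $B^-$ with $A\cup B^-$ small.

Let $\eta_0$ be a vertex of $\eta$, and let $\eta_j$ consist of the first $j$ edges of $\eta$ after it. Let $j\geq 1$ be least such that $X\cup\eta_j$ is large for some $X\in\{A,B\}$. If $X$ meets $\eta_j$, put $K'=X\cup\eta_j$. If not, then $\eta_j$ cannot be an arc, and we put $K'=\eta_j=\eta$. In both cases $K'$ is almost small, so there is $\gamma'\in Z(K')$. Lemma \ref{L:nets}(3), applied to $A$, $B^-$, $\eta_{j-1}$ and $Y=A\cup B\cup\eta_j$, gives $d(\gamma,\gamma')\le4$.

Taking for $\eta$ a parallel copy of a vertex $\omega$, we see that $\LL(\alpha,\beta)$ lies within $4$ of $\LL(\alpha,\omega)\cup\LL(\omega,\beta)$.

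\textbf{Step 2.} \emph{If $d(\alpha,\beta)\le1$, then $d(\gamma,\alpha)\le9$.}

If $\alpha=\beta$, use Lemma \ref{L:nets}(1). Otherwise $\alpha\cup\beta$ is a finite graph. A small homeomorphism takes $\alpha,\beta$ to adjacent essential polygonal curves $\alpha',\beta'$, still disjoint from $A,B$ respectively. We have $d(\alpha,\alpha')\le2$, since both curves miss a parallel copy of $\alpha$.

Apply Step 1 to $\eta=\beta'$. As $K'$ is connected and $B\cap\beta'=\emptyset$, either $K'\subset B$ or $K'\subset A\cup\beta'$. In the first case $d(\gamma',\beta')\le2$ by Lemma \ref{L:nets}(1). In the second case $d(\gamma',\alpha')\le2$. Indeed, in case (b) we have $\alpha'\in Z(K')$, and in case (a) an essential curve in $K'$ meets $\alpha'$ at most twice. So $d(\gamma,\alpha)\le4+3+2$.

\textbf{Step 3.} \emph{The curve $\gamma$ is joined to $\alpha$ by a sequence in $\LL(\alpha,\beta)$ with steps of length at most $4$.}

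This is clear if $A$ is large or $K\subset\alpha$. Otherwise we may assume that $A$ is small and nonempty, replacing an empty $A$ by a point of $K\setminus\alpha$. Join $A$ to a parallel copy of $\alpha$ in the complement of $\alpha$. Adding one edge at a time, we get connected nets $A=A_0\subset\dots\subset A_n$ disjoint from $\alpha$, of which only $A_n$ is large. Similarly choose connected nets $B_0\subset\dots\subset B_m=B$, where $B_0$ is a point of $A\cap B$.

Let $j(i)$ be least such that $K_i=A_i\cup B_{j(i)}$ is large. Every $K_i$ is admissible and almost small, so $Z(K_i)\neq\emptyset$. We have $\gamma\in Z(K_0)$ and $\alpha\in Z(K_n)$. For $i<n$, both $K_i$ and $K_{i+1}$ lie in the net obtained from the small connected net $A_i\cup B_{j(i)-1}$ by adding at most two edges. Lemma \ref{L:nets}(3) finishes this step.

Step 3 shows that $\CC$ and the $2$-neighbourhoods of the sets $\LL(\alpha,\beta)$ are connected. So the criterion applies.
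\end{proof}

\section{Depth of compact sets}\label{S:depth}

In this section we fix $f\in G_\Sigma$ with $\tau=\tau(f)>0$, a vertex $o$, and a metric on $\Sigma$. The constants $C_0,C_1$ below are universal.

\subsection{Busemann functions}

The sequence $a_k=d(o,f^ko)$ is subadditive. The orbit of $o$ is a quasigeodesic, so by the Morse lemma $a_k-R$ is superadditive for some $R$. Hence $k\tau\le a_k\le k\tau+R$. Therefore
$$\lambda^\pm(\gamma)=\liminf_{k\to\infty}\big(k\tau-d(\gamma,f^{\pm k}o)\big)$$
are finite $1$-Lipschitz functions on $\CC$. They satisfy
\begin{equation}\label{E:lambda}
\lambda^\pm(f\gamma)=\lambda^\pm(\gamma)\pm\tau,\qquad \lambda^+(\gamma)+\lambda^-(\gamma)\le0,
\end{equation}
the inequality because $d(f^{-k}o,f^ko)\ge2k\tau$. For a compact set $K$ put
$$\Lambda^\pm(K)=\sup_{\gamma\in Z(K)}\lambda^\pm(\gamma),\qquad \dep(K)=\min\{\Lambda^+(K),\Lambda^-(K)\},$$
with $\sup\emptyset=-\infty$. We call $\dep(K)$ the \emph{depth} of $K$. A set of great depth misses one curve far out towards each end of the axis of $f$.

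These quantities can only increase on passing to a subset, and $\Lambda^\pm(fK)=\Lambda^\pm(K)\pm\tau$. By \eqref{E:lambda} and Lemma \ref{L:nets}(1), a connected net of depth greater than $1$ is small.

If $\gamma\in\LL(\alpha,\beta)$, then Proposition \ref{P:hyp} and thinness of triangles give $d(\gamma,w)\le\max\{d(\alpha,w),d(\beta,w)\}+C_0$ for every vertex $w$, where $C_0=2\delta_0$. Consequently, if $A$ and $B$ are connected nets and $A\cup B$ is connected and large, then
\begin{equation}\label{E:bigon}
\lambda^\pm(\gamma)\ge\min\{\Lambda^\pm(A),\Lambda^\pm(B)\}-C_0\qquad\text{for all }\gamma\in Z(A\cup B).
\end{equation}

\subsection{Unions}

Put $C_1=C_0+2$.

\begin{lemma}\label{L:pair}
Let $A,B$ be intersecting connected nets of depth greater than $t\ge C_1$. Then $\dep(A\cup B)>t-C_1$.
\end{lemma}

\begin{proof}
The net $A$ is small. Suppose that $K=A\cup B$ is large. Building $B$ edge by edge, we find a connected $B'\subset B$ meeting $A$ such that $A\cup B'$ is large and almost small. There is $\gamma\in Z(A\cup B')$, and \eqref{E:bigon} gives $\lambda^+(\gamma)>0$ and $\lambda^-(\gamma)>0$. This contradicts \eqref{E:lambda}. So $K$ is small. We may assume that it is not a point.

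Passing to a parallel copy, we find a polygonal $b\in Z(A)$, transverse to $K$, with $\lambda^+(b)>t-1$. If $b$ misses $K$, then $\Lambda^+(K)>t-1$. Otherwise take $e$ from Lemma \ref{L:chord}, and take $\gamma\in Z(K\cup e)$.

If an endpoint of $e$ lies on $A$, apply \eqref{E:bigon} to the nets $A\cup e$ and $B$. If not, apply it to $e$ and $B$. In both cases the first net misses $b$, and the union is connected and large. So $\Lambda^+(K)\ge\lambda^+(\gamma)>t-1-C_0$. The argument for $\Lambda^-$ is the same.
\end{proof}

The point of the next lemma is that the loss does not depend on $n$.

\begin{lemma}\label{L:star}
Let $K_1,\dots,K_n$ be connected nets with a common point $x$, each of depth greater than $t\ge3C_1$. Then $K=\bigcup K_i$ has depth greater than $t-2C_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:pair}, each $K_i\cup K_j$ has depth greater than $t-C_1$. In particular it is small.

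Assume first that $K$ satisfies the hypothesis of Lemma \ref{L:chord}. Choose a polygonal curve $b$ transverse to $K$ with $\lambda^+(b)>t$. If $b$ misses $K$, then $\Lambda^+(K)>t$. Otherwise take $e$ from Lemma \ref{L:chord}, and take $\gamma\in Z(K\cup e)$. The endpoints of $e$ lie in some $K_i\cup K_j$. Inequality \eqref{E:bigon} for the nets $K_i\cup K_j$ and $e$ gives $\lambda^+(\gamma)>t-C_1-C_0$. The same applies to $\lambda^-$. So $\dep(K)>t-2C_1$, and in particular $K$ is small.

It remains to check the hypothesis. In case (a), $K$ is small by $(*)$. In case (b), build $K$ from $x$ one edge at a time, so that every intermediate net is a union of connected subnets of the $K_i$ containing $x$. If one intermediate net is small, then the next is almost small, and so it is small by the previous paragraph. By induction $K$ is small.
\end{proof}

\subsection{Splitting a path}

We identify a path with its image when taking $\Lambda^\pm$ or distances.

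\begin{proposition}\label{P:split}
For every $t\ge8C_1$ there is $\delta>0$ with the following property. Every path $c$ with $\Lambda^-(c)>t$ and $\Lambda^+(c)\le t-7C_1$ has two subpaths $c_0,c_1$, at distance at least $\delta$ from each other, with $\Lambda^+(c_0)\le t$ and $\Lambda^+(c_1)\le t$.
\end{proposition}

\begin{proof}
Call a compact connected set of depth greater than $t$ a \emph{link}. For large $k$ we have $\lambda^\pm(f^{\pm k}o)>t+1$. A given point is missed by each of these two curves or by a parallel copy of it. So every point has a neighbourhood which is a link. By compactness there is $\delta>0$ such that every set of diameter less than $\delta$ lies in a link.

Let $\rho(x,y)$ be the least $p$ for which there are points $x=y_0,\dots,y_p=y$, any two consecutive ones lying in a link. This is an integer-valued metric, and $\rho(x,y)\le1$ when $x$ and $y$ are at distance less than $\delta$.

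\textbf{Claim.} There are $x,y\in c$ with $\rho(x,y)\ge6$.

Suppose not, and fix $x\in c$. Take a polygonal triangulation whose triangles have diameter less than $\delta$ and contain no essential curve. Let $\Delta$ be a triangle meeting $c$, and let $y\in\Delta\cap c$. Then $x$ is joined to $y$ by a chain of at most five links.

Each link misses two curves which witness its depth, and so does a connected open neighbourhood of it. Hence we may replace the links by polygonal arcs of depth greater than $t$. The union of $\partial\Delta$ with a segment from $y$ to $\partial\Delta$ also has depth greater than $t$. Let $K_\Delta$ be the union of these at most six nets. By Lemma \ref{L:pair}, $\dep(K_\Delta)>t-5C_1$.

All the nets $K_\Delta$ contain $x$. By Lemma \ref{L:star}, their union $K$ has depth greater than $t-7C_1$. A curve in $Z(K)$ misses each $\partial\Delta$ and cannot lie inside $\Delta$. So it misses $c$, and $\Lambda^+(c)>t-7C_1$. This contradiction proves the claim.

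Travel along $c$ from $x$ towards $y$. Consider the infimum of the times at which $\rho(x,\cdot)\ge2$, and stop at such a time very close to the infimum. The subpath $c_0$ traversed contains a point with $\rho(x,\cdot)\geq2$. All its points satisfy $\rho(x,\cdot)\le2$, since each is within $\delta$ of a point with $\rho(x,\cdot)\le1$. In particular $c_0$ is not a link. Since $\Lambda^-(c_0)\ge\Lambda^-(c)>t$, this means that $\Lambda^+(c_0)\le t$.

Define $c_1$ in the same way, starting from $y$. Then $\rho(c_0,c_1)\ge2$, so the two subpaths are at distance at least $\delta$.
\end{proof}

\section{Quasimorphisms on homeomorphism groups of surfaces}\label{S:qm}

\subsection{Bestvina--Fujiwara quasimorphisms}\label{SS:BF}

Let a group $\Gamma$ act on a hyperbolic graph with base vertex $o$. An element is loxodromic if its translation length is positive. For loxodromic $g,g'$ write $g\sim g'$ if, for some $R$, arbitrarily long segments of a quasi-axis of $g$ are carried by elements of $\Gamma$ into the $R$-neighbourhood of a quasi-axis of $g'$, respecting orientations. We use the following result of \cite[Theorem 1 and its proof, Propositions 2 and 5]{BF}.

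\begin{theorem}[Bestvina--Fujiwara]\label{T:BF}
Let $g,g'$ be independent loxodromic elements with $g\not\sim g'$. Then there are $f_1,f_2,\ldots\in\langle g,g'\rangle$ and quasimorphisms $\psi_1,\psi_2,\dots$ on $\Gamma$ such that $\psi_i$ is unbounded on $\langle f_i\rangle$ and bounded on $\langle f_j\rangle$ for $j<i$.
\end{theorem}

Independent means that the quasi-axes contain no rays at bounded distance from each other. This is automatic if $g\not\sim g'^{\pm1}$.

Each $\psi_i(f)$ is a difference of two counting functions with values in $[0,d(o,fo)]$. So, as observed in \cite{BM}, the homogenizations $\overline\psi_i(f)=\lim_k\psi_i(f^k)/k$ satisfy $|\overline\psi_i|\le\tau$. They are linearly independent on $\langle g,g'\rangle$.

\subsection{Passing to a closed surface}\label{SS:closed}

Let $S$ and $G$ be as in Theorem \ref{T:main}. Cap the boundary components of $S$ with discs to get a closed surface $\Sigma_0$, and extend homeomorphisms by the identity.

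If $S$ has positive genus, put $\Sigma=\Sigma_0$. If $S$ is the sphere, the disc or the annulus, put $\Sigma=\Sigma_0$ again. Here we extend and rescale the area form so that the total area is one and each cap has area less than $\eps/2$.

In the remaining case $S$ is planar with at least three boundary components. Let $\Sigma\to\Sigma_0$ be the cyclic triple cover branched over the centres of three caps. Then $\Sigma$ is a torus. Every element of $G$ has a unique lift which is the identity over the first of these caps.

In all cases we obtain a continuous homomorphism $\iota\colon G\to G_\Sigma$ with $h(\iota f)=h(f)$. In the last case this uses that factor maps with finite fibres preserve entropy \cite[Theorem 17]{Bowen}.

\subsection{Two inequivalent elements}

\begin{proposition}\label{P:two}
The group $\iota(\Ham(S))$ contains elements $g,g'$ which are loxodromic on $\CC$ and satisfy $g\not\sim g'^{\pm1}$ for the action of $G_\Sigma$.
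\end{proposition}

\begin{proof}
Remove from $\Sigma_0$ the closed caps and at least five further disjoint closed discs in the interior of $S$. Call the resulting open surface $W_0$, and let $W\subset\Sigma$ be its preimage. The components of $\Sigma\setminus W$ are discs, which we call \emph{holes}. In case (b) we arrange that $W$ and every hole have area less than $\eps/2$. We regard $W$ as a punctured surface, with curve graph $\CC(W)$ and geometric intersection number $i$.

\textbf{Step 1: a projection.} Let $\gamma$ be a vertex of $\CC$. Some component of $\gamma\cap W$ is an essential arc, or an essential nonperipheral curve, of $W$. Indeed, suppose not. In case (a) the curve $\gamma$ would be null-homotopic. In case (b) it would meet at most one hole, and one of its sides would lie in the union of $W$ and a single hole. That side would have area less than $\eps$.

Choose such a component. If it is an arc, replace it by an essential boundary curve of a neighbourhood of its union with the adjacent punctures. This defines $\pi(\gamma)\in\CC(W)$, and
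\begin{equation}\label{E:int}
i(\pi\gamma,\pi\gamma')\le4\,|\gamma\cap\gamma'|+8 .
\end{equation}
Distance in $\CC(W)$ is bounded in terms of intersection number. So $\pi$ is Lipschitz, and it commutes up to uniformly bounded error with the elements of $G_\Sigma$ preserving $W$. Pseudo-Anosov classes are loxodromic on $\CC(W)$ by \cite{MM}. Hence an element of $G_\Sigma$ inducing a pseudo-Anosov class on $W$ is loxodromic on $\CC$.

\textbf{Step 2: the elements.} Let $a\subset W_0$ be a curve bounding a disc in $S$ which contains two of the removed discs. Let $b$ be its image under a high power of a pseudo-Anosov class of $W_0$ fixing every puncture. Then $a$ and $b$ fill $W_0$, and $b$ also bounds a disc in $S$. Area-preserving smooth Dehn twists in thin annuli around $a$ and $b$ are supported in discs, so they lie in $\Ham(S)$.

Their images $T_a,T_b$ under $\iota$ are multitwists along two multicurves which fill $W$. By Thurston's construction \cite{Th}, $g_N=T_a^NT_b^{-N}$ is pseudo-Anosov on $W$ for $N\geq1$, with dilatation $\theta_N\ge N^2$. So $g_N$ is loxodromic on $\CC$.

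Choose smooth essential curves $o$ and $o'$ missing the supports of $T_a$ and $T_b$ respectively. Then
\begin{equation}\label{E:M}
d(o,g_No)\le M:=2\,d(o,o')\qquad\text{for all }N.
\end{equation}

\textbf{Step 3: growth of intersections.} Let $\phi$ be a pseudo-Anosov class of $W$ with dilatation $\theta$, and let $\mathcal B\subset\CC(W)$ be bounded. We claim that for some $c>0$,
\begin{equation}\label{E:growth}
i(x,\phi^qy)\ge c\,\theta^{|q|}\qquad\text{for all }x,y\in\mathcal B\text{ and all large }|q|.
\end{equation}
By symmetry take $q>0$. If the claim fails, then $\theta^{-q}i(x_q,\phi^qy_q)\to0$ along a subsequence, for some $x_q,y_q\in\mathcal B$. This remains true after scaling $x_q,y_q$ to unit hyperbolic length. We may assume that the scaled curves converge to measured laminations $\xi,\eta$.

Let $\nu_\pm$ be the measured laminations with $\phi\nu_\pm=\theta^{\pm1}\nu_\pm$. Curves converging projectively to $\nu_\pm$ leave every bounded subset of $\CC(W)$, see \cite[proof of Proposition 4.6]{MM}. So neither $\xi$ nor $\eta$ is a multiple of $\nu_\pm$. Hence $i(\xi,\nu_+)>0$ and $i(\eta,\nu_-)>0$.

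The iterates of $\phi$ converge projectively to $\nu_+$, uniformly on compact sets avoiding $\nu_-$ \cite{Iv}. Since $i(\phi^qy_q,\nu_-)=\theta^qi(y_q,\nu_-)$, the laminations $\theta^{-q}\phi^qy_q$ converge to a positive multiple of $\nu_+$. So $\theta^{-q}i(x_q,\phi^qy_q)$ has a positive limit, a contradiction.

\textbf{Step 4: comparison.} Let $L$ be a Lipschitz constant of $g_1$ on $\Sigma$. Foliate a thin annulus next to $o$ by smooth essential curves. By the coarea formula, for every $k$ some leaf $o_k$ meets $g_1^ko$ in $O(L^k)$ points.

Suppose that $g_1\sim g_N^{\pm1}$. Then there is $R$ such that, for arbitrarily large $k$, there are $u\in G_\Sigma$ and $q\in\mathbf Z$ with
$$d(uo,o)\le R,\qquad d(ug_1^ko,\,g_N^qo)\le R.$$
By \eqref{E:M}, $M|q|\ge k\tau(g_1)-2R$. The curves $\pi(uo_k)$ and $g_N^{-q}\pi(ug_1^ko)$ lie in a bounded set independent of $k$. So \eqref{E:int} and \eqref{E:growth} give $\theta_N^{|q|}=O(L^k)$. Letting $k\to\infty$, we obtain $\theta_N^{\tau(g_1)/M}\le L$. This fails for large $N$. For such $N$ we take $g=g_1$ and $g'=g_N$.
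\end{proof}

\section{Proofs}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:tau}}

We may assume that $\tau=\tau(f)>0$, and we use the notation of Section \ref{S:depth}. Put $C=7C_1$ and $t_j=C_1+jC$. Fix $m$ so large that $r=\lfloor m\tau/C\rfloor\ge1$. Call a path $c$ \emph{good} if
$$\Lambda^+(c)\le t_0\qquad\text{and}\qquad\Lambda^-(c)>t_r.$$
For an essential curve $\gamma$ we have $|\Lambda^\pm(\gamma)-\lambda^\pm(\gamma)|\le1$. So by \eqref{E:lambda} the curve $f^{-k}o$, traversed once, is a good path for large $k$.

Apply Proposition \ref{P:split} successively with $t=t_1,\dots,t_r$, and let $\delta$ be the least of the $r$ constants obtained. Every good path then has $2^r$ subpaths, pairwise at distance at least $\delta$, each with $\Lambda^+\le t_r$ and $\Lambda^->t_r$. The map $F=f^{-m}$ lowers $\Lambda^+$ and raises $\Lambda^-$ by $m\tau\ge rC$. So it takes each of these subpaths to a good path.

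Iterating, we obtain paths $c_w$ indexed by the nonempty words $w$ in $2^r$ letters. They satisfy $c_{wi}\subset F(c_w)$, and two paths whose words differ only in the last letter are at distance at least $\delta$. For each word $i_1\dots i_n$ choose a point $x$ with $F^j(x)\in c_{i_1\dots i_{j+1}}$ for $0\le j<n$. These $2^{rn}$ points are $(n,\delta)$-separated for $F$. Hence
$$m\,h(f)=h(F)\ge r=\lfloor m\tau/C\rfloor.$$
Dividing by $m$ and letting $m\to\infty$ gives $h(f)\ge\tau/C$. \qed

\subsection{Proof of Theorem \ref{T:main} and the Corollary}

By Propositions \ref{P:hyp} and \ref{P:two}, Theorem \ref{T:BF} applies to the action of $G_\Sigma$ on $\CC$. Let $V$ be the span of the quasimorphisms $\Psi_i=\overline\psi_i\circ\iota$. They are linearly independent on $\Ham(S)$. By Theorem \ref{T:tau},
$$|\Psi_i(f)|\le\tau(\iota f)\le C\,h(\iota f)=C\,h(f).$$

Continuity follows by the usual argument, as in \cite{BHW}. If $u\in G$ is close to the identity, then $\iota(u)o$ misses a fixed parallel copy of $o$. So $|\Psi_i(u)|\le\tau(\iota u)\le2$. Fix $f$ and $n$. For $g$ close enough to $f$ this applies to $u=f^{-n}g^n$, and therefore
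$$n\,|\Psi_i(g)-\Psi_i(f)|\le2+D_{\Psi_i}.$$
Thus $\Psi_i$ is continuous, and Theorem \ref{T:main} is proved.

For the Corollary, take $\Psi\in V$ and $f\in\Ham(S)$ with $\Psi(f)=1$. We have $|\Psi|\le kD_\Psi$ on products of $k$ elements of zero entropy, and hence on limits of such products. On the other hand $\Psi(f^n)=n$. \qed

\subsection{Proof of Theorem \ref{T:torus}}

The following lemma is well known, compare \cite{BIP}.

\begin{lemma}\label{L:annulus}
Let $S$ be the disc, the annulus or the sphere. Every $\Psi\in Q(\Homeo(S))$ is a homomorphism and vanishes on the identity component.
\end{lemma}

\begin{proof}
Let $S$ be the disc or the annulus, and let $f,g\in\Homeo(S)$. Choose $u_1,\dots,u_n\in\Homeo(S)$ moving the union of their supports to pairwise disjoint sets. On $\langle f,g\rangle$ the map $v\mapsto\prod_i u_ivu_i^{-1}$ is a homomorphism, and it multiplies $\Psi$ by $n$. So $n|\Psi(fg)-\Psi(f)-\Psi(g)|\le D_\Psi$ for all $n$, and $\Psi$ is a homomorphism. The identity component is generated by maps supported in discs, and these are commutators. So $\Psi$ vanishes on it.

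An orientation-preserving homeomorphism of the sphere is a product of two maps supported in discs. So $\Psi$ is bounded on such homeomorphisms, and by homogeneity it is zero.
\end{proof}

Since $h(T)=0$, the condition $\Psi(T)=0$ is necessary. Assume that it holds. The group of compactly supported homeomorphisms of an essential open annulus is generated by its identity component and a conjugate of $T$. By Lemma \ref{L:annulus}, $\Psi$ vanishes on every map supported in such an annulus.

Let $H\subset\Homeo^+(\mathbf T^2)$ be the stabilizer of a vertex $o$ of $\CC$, and let $f\in H$. Then $f^2$ preserves the orientation and the sides of $o$. So $f^2$ agrees near $o$ with a map $f_1$ supported in an annulus around $o$, and $f_1^{-1}f^2$ is supported in the annulus $\mathbf T^2\setminus o$. Thus $\Psi$ is bounded on $H$, and so it vanishes on $H$.

The group $\Homeo^+(\mathbf T^2)$ is transitive on the vertices of $\CC$. It has finitely many orbits of edges, since two curves with at most two common points form one of finitely many configurations. So there is a finite set $U$ such that every neighbour of $o$ lies in $HUo$. It follows that an element $f$ with $d(o,fo)=n$ is a product of $n$ elements of $U$ and $n+1$ elements of $H$.

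Maps supported in essential annuli generate the group. Hence $|\Psi|\le C_2D_\Psi$ on $U$, with $C_2$ independent of $\Psi$. This gives $|\Psi(f)|\le(C_2+2)D_\Psi\,d(o,fo)$. Applying this to the powers of $f$ and using Theorem \ref{T:tau}, we get
$$|\Psi(f)|\le(C_2+2)D_\Psi\,\tau(f)\le C(C_2+2)D_\Psi\,h(f).$$

Finally, in $\Homeo(\mathbf T^2)$ the map $(x,y)\mapsto(-x,y)$ conjugates $T$ to $T^{-1}$. So every homogeneous quasimorphism on this group vanishes on $T$. The inequality for $f$ follows from the one for $f^2$. \qed

\section{Final remarks}

\begin{enumerate}
\item Let $S$ be closed of positive genus. The original quasimorphisms of \cite{BM} also satisfy the entropy bound on homeomorphisms. They are homogenizations of integrals of $\psi([h_{f(x)}^{-1}fh_x])$ over $n$-tuples $x$. Here $|\psi|$ is at most a multiple of the translation length on the curve graph of the $n$-punctured surface, and the maps $h_x$ fix a common nonseparating curve $o$.

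A path in $\CC$ can be perturbed off the punctures and projected to that curve graph. So the integrand is bounded by a constant times $d(o,fo)+1$, and $|\Psi|\le C_\Psi\tau$ on diffeomorphisms. The function $\tau$ is upper semicontinuous, because $\tau(g)\le(d(o,f^ko)+2)/k$ for $g$ near $f$. Hence the inequality passes to the continuous extensions considered in \cite{BKMS}, and Theorem \ref{T:tau} applies to them.

\item The proof in \cite{BM} cannot be repeated with a coarse notion of length. For an arc $\alpha$, let $V_\delta(\alpha)$ be the largest number of disjoint subarcs of diameter at least $\delta$. It is conjectured in \cite{BCW} that $V_\delta(f^n\alpha)$ has exponential growth rate at most $h(f)$, for every homeomorphism and every arc. As stated, this is false. Let $f(z)=2z$ on the Riemann sphere, so that $h(f)=0$. Let $\alpha$ be the graph of a continuous function on $[0,1]$ which oscillates $n!$ times between $0$ and $2^{-n}$ on $[2^{-n},2^{1-n}]$. Then $V_\delta(f^n\alpha)\ge n!$ for a fixed small $\delta$. We do not treat the ray graph here, and this example does not affect the conjectured bound on its translation lengths.

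\item We have not determined the best constant in Theorem \ref{T:tau}, nor proved an analogue of Theorem \ref{T:torus} in higher genus. There the stabilizer of a curve carries nontrivial quasimorphisms, so $\tau$ alone cannot suffice. Is every homogeneous quasimorphism on $\Homeo^+(\Sigma)$ which vanishes on Dehn twists Lipschitz with respect to the entropy?
\end{enumerate}

\end{document}
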